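\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title{Plethystic factorisation via power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $s_\nu\circ s_\mu$ be the plethysm of two Schur functions, where all partitions are taken to be non-empty. {\em Can $\nu$ and $\mu$ be recovered from this product?} The corresponding problem for the Littlewood--Richardson product was settled by Rajan \cite{Rajan}. For plethysm it was settled by Bowman and Paget \cite{BP}, and the purpose of this paper is to give a short and elementary proof of their theorem.

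\begin{thmA*}[Bowman--Paget]
Suppose that $s_\nu\circ s_\mu=s_\rho\circ s_\pi$ with $(\nu,\mu)\neq(\rho,\pi)$. Then the two products appear together in one of the following five lines:
\begin{align}
s_\la\circ s_{(1)}&=s_{(1)}\circ s_\la, \tag{i}\\
s_{(3,1)}\circ s_{(1)}&=s_{(1^2)}\circ s_{(2)}=s_{(1)}\circ s_{(3,1)}, \tag{ii}\\
s_{(2,1^2)}\circ s_{(1)}&=s_{(1^2)}\circ s_{(1^2)}=s_{(1)}\circ s_{(2,1^2)}, \tag{iii}\\
s_{(2,1^2)}\circ s_{(2)}&=s_{(1^2)}\circ s_{(3,1)}, \tag{iv}\\
s_{(2,1^2)}\circ s_{(1^2)}&=s_{(1^2)}\circ s_{(2,1^2)}. \tag{v}
\end{align}
\end{thmA*}

The last entries of (ii) and (iii) follow from (i) and are left implicit in \cite{BP}. The same argument answers a second question from \cite{BP}: {\em when is a plethysm homogeneous}, that is, a multiple of one Schur function? For Kronecker products this was answered by Bessenrodt and Kleshchev \cite{BK}.

\begin{thmB*}[Bowman--Paget]
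If $|\mu|,|\nu|\geq2$, then $s_\nu\circ s_\mu$ is homogeneous precisely when it is one of
$$s_{(1^2)}\circ s_{(2)}=s_{(3,1)},\qquad s_{(1^2)}\circ s_{(1^2)}=s_{(2,1^2)}.$$
\end{thmB*}

The proof in \cite{BP}, which is the only earlier one known to us, takes the maximal constituents of a plethysm from \cite{PW,dBPW} and compares them in a series of cases, according to the shapes of $\mu$ and $\pi$. We need no information about these constituents. Instead, we expand in power sums and read off the coefficients of
$$p_1^N,\qquad p_1^{N-2}p_2,\qquad p_1^{N-3}p_3,\qquad p_1^{N-4}p_2^2,$$
where $N=|\mu||\nu|$. When $|\mu|\geq3$, these four numbers determine $|\mu|$, and $\mu$ and $\nu$ then follow at once. A brief extra argument deals with $|\mu|=2$. As a by-product we obtain unique factorisation for plethysms with any number of factors (Corollary~\ref{free}).

The ingredients are old. Recovering the inner factor of a composite polynomial from its top coefficients is a standard device; see Kozen and Landau \cite{KL}. The class sum identity \eqref{class} is classical, and its consequence in Lemma~\ref{size} is also a specialisation of the KP equation satisfied by $\log s_\la$. The use of conjugation, and of associativity to reduce the exceptional cases to Theorem~B, follows \cite{BP}.

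\section{Symmetric functions and leading terms in plethysm}

We write $\la^T$ for the conjugate of a partition $\la\vdash m$, and $\chi^\la$ for the corresponding irreducible character of $S_m$. Let $\Lambda=\QQ[p_1,p_2,\dots]$ be the ring of symmetric functions in $x_1,x_2,\dots$, graded by $\deg p_k=k$, and let $\Lambda_n$ be its component of degree $n$. For $n\geq1$, we call $f\in\Lambda_n$ {\sf positive} if it is a non-zero linear combination of Schur functions with non-negative coefficients.

Besides the tableau definition of $s_\la$, we use the following facts from \cite[Chapter~I, \S\S7--8]{Mac}.
\begin{itemize}
\item We have $s_\la=\frac1{m!}\sum_{\sigma\in S_m}\chi^\la(\sigma)p_\sigma$, where $p_\sigma$ has one factor $p_k$ for each $k$-cycle of $\sigma$. In particular, $p_1^n$ has a positive coefficient in every positive $f\in\Lambda_n$.
\item The value of $\chi^\la$ on a $3$-cycle is $\sum_\xi(-1)^{h(\xi)-1}\chi^{\la\setminus\xi}(1)$, where $\xi$ runs over the rim hooks of $\la$ of size $3$, and $h(\xi)$ is the number of rows of $\xi$ (the Murnaghan--Nakayama rule).
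\item The map $f\mapsto f\circ s_\mu$ is the algebra homomorphism sending $p_k$ to the result of substituting $p_j\mapsto p_{jk}$ in $s_\mu$. Equivalently, $f\circ s_\mu$ is $f$ evaluated at the monomials of $s_\mu$, listed with multiplicity. If $f$ is positive then so is $f\circ s_\mu$. Plethysm is associative, with identity $s_{(1)}=p_1$.
\item The involution $\omega\colon s_\la\mapsto s_{\la^T}$ satisfies $\omega(f\circ s_\mu)=f\circ s_{\mu^T}$ when $|\mu|$ is even.
\end{itemize}

For example, $s_{(2)}$ and $s_{(1^2)}$ are $\frac12(p_1^2\pm p_2)$. Applying $s_{(1^2)}$ to them gives $\frac18(p_1^4\pm2p_1^2p_2-p_2^2\mp2p_4)$, and so the character table of $S_4$ shows that
\begin{equation}\label{exc}
s_{(1^2)}\circ s_{(2)}=s_{(3,1)},\qquad s_{(1^2)}\circ s_{(1^2)}=s_{(2,1^2)}.
\end{equation}
All five lines of Theorem~A follow from \eqref{exc} and associativity.

\begin{lem}\label{cancel}
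If $f,g\in\Lambda$ and $f\circ s_\mu=g\circ s_\mu$, then $f=g$.
\end{lem}

\begin{proof}
Let $h$ be the largest index for which $p_h$ occurs in $s_\mu$. The largest index occurring in $p_k\circ s_\mu$ is then $kh$. Thus each of $p_1\circ s_\mu,\ p_2\circ s_\mu,\dots$ involves a power sum absent from its predecessors, and so they are algebraically independent.
\end{proof}

Given a positive $f\in\Lambda_n$, set $p_1=1$ and rescale so that the constant term is $1$. We denote the resulting polynomial by $\widehat f$; it determines $f\in\Lambda_n$ up to a scalar. We define
$$L(f)=\tfrac1n\log\widehat f\ \in\ \QQ[[p_2,p_3,\dots]].$$
We write $O(d)$ for any series whose terms all have degree at least $d$, still with $\deg p_k=k$. The first terms of $L$ do not see the outer factor of a plethysm.

\begin{lem}\label{inner}
If $f\in\Lambda_n$ is positive and $\mu\vdash m$, then
$$L(f\circ s_\mu)=L(s_\mu)+O(2m).$$
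\end{lem}

\begin{proof}
Each power sum monomial of $f$ other than $p_1^n$ has a factor $p_k$ with $k\geq2$. For such $k$, the function $p_k\circ s_\mu$ has degree $km\geq2m$ and does not involve $p_1$, so it is $O(2m)$ after setting $p_1=1$. Hence $\widehat{f\circ s_\mu}=(\widehat{s_\mu})^n+O(2m)$. Now take logarithms and divide by $mn$.
\end{proof}

They do, however, see the size of a partition.

\begin{lem}\label{size}
Let $\la\vdash m$, and let $a,b,c$ be the coefficients of $p_2,p_3,p_2^2$ in $L(s_\la)$. Then
$$3b+2c=\frac{1-m}{2}.$$
Moreover, $ma$ is an integer, and if $b=0$ then $\chi^\la$ vanishes on $3$-cycles.
\end{lem}

\begin{proof}
Let $K_2$, $K_3$ and $K_{2,2}$ be the sums in $\mathbb ZS_m$ of all transpositions, all $3$-cycles and all double transpositions, an empty sum being zero. Two transpositions are equal, overlap in one point, or are disjoint. Therefore
\begin{equation}\label{class}
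K_2^2=\tbinom m2+3K_3+2K_{2,2}.
\end{equation}
By Schur's lemma, each $K_\alpha$ acts on the irreducible module labelled by $\la$ as the scalar $k_\alpha=\chi^\la(K_\alpha)/\chi^\la(1)$. The power sum expansion of $s_\la$ shows that $k_2,k_3,k_{2,2}$ are the coefficients of $p_2,p_3,p_2^2$ in $\widehat{s_\la}$. Taking the logarithm gives
$$ma=k_2,\qquad mb=k_3,\qquad mc=k_{2,2}-\tfrac12k_2^2,$$
and so $m(3b+2c)=-\binom m2$ by \eqref{class}. The number $k_2$ is a rational eigenvalue of the integer matrix by which $K_2$ acts on $\mathbb ZS_m$, so it is an integer. The last claim follows from $mb=k_3$.
\end{proof}

\section{Inner factors and homogeneity of plethysm}

In this section we compare the inner factors of two equal plethysms and deduce Theorem~B. It costs nothing to allow any positive functions as the outer factors.

\begin{thm}\label{key}
Let $f\in\Lambda_n$ and $g\in\Lambda_q$ be positive, and let $\mu\vdash m$ and $\pi\vdash r$ with $2\leq m\leq r$. If $f\circ s_\mu=g\circ s_\pi$, then either $\mu=\pi$ and $f=g$, or
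$$m=2,\qquad s_\pi=s_{(1^2)}\circ s_\mu,\qquad f=g\circ s_{(1^2)}.$$
\end{thm}

\begin{proof}
Applying Lemma~\ref{inner} to both products gives
\begin{equation}\label{compare}
L(s_\pi)=L(s_\mu)+O(2m).
\end{equation}
We first suppose that $r=m$. Multiplying by $m$ and exponentiating, we find that $\widehat{s_\pi}=\widehat{s_\mu}+O(2m)$. Both polynomials have degree at most $m$, so they are equal. Hence $\pi=\mu$, and $f=g$ by Lemma~\ref{cancel}.

We now suppose that $r>m$. By Lemma~\ref{size}, the series $L(s_\pi)$ and $L(s_\mu)$ differ in degree at most $4$. So \eqref{compare} forces $m=2$, and it then reads
$$L(s_\pi)=\tfrac12\log(1\pm p_2)+O(4)=\pm\tfrac12p_2+O(4).$$
By Lemma~\ref{size} again, $r=2t$ for an integer $t\geq2$, and $\chi^\pi$ vanishes on $3$-cycles. Comparing degrees gives $n=qt$. As $m$ and $r$ are even, $\omega$ conjugates $\mu$ and $\pi$ and leaves $f$ and $g$ unchanged. We may therefore assume that $\mu=(2)$, so that
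$$f\circ s_{(2)}=g\circ s_\pi,\qquad f\circ s_{(1^2)}=g\circ s_{\pi^T}.$$

Consider the exponent of $x_1$ in these two equations. On the right it is at most $q\pi_1$ and $q\pi^T_1$ respectively, since the entries $1$ of a semistandard tableau lie in its first row. On the other hand, $f$ has non-negative monomial coefficients and contains every squarefree monomial of degree $n$. The left-hand sides therefore contain, respectively,
$$(x_1x_1)(x_1x_2)\cdots(x_1x_n)\qquad\text{and}\qquad(x_1x_2)(x_1x_3)\cdots(x_1x_{n+1}).$$
Thus $q\pi_1\geq qt+1$ and $q\pi_1^T\geq qt$. So $\pi$ contains the hook $(t+1,1^{t-1})$, and equals it because both have size $2t$.

If $t\geq3$, then this hook has a rim hook of size $3$, and every such rim hook lies in one row or in one column. The Murnaghan--Nakayama sum for a $3$-cycle is then non-empty and has only positive terms, a contradiction. Hence $t=2$ and $s_\pi=s_{(3,1)}=s_{(1^2)}\circ s_\mu$. Finally, $f\circ s_\mu=(g\circ s_{(1^2)})\circ s_\mu$, and we cancel $s_\mu$ by Lemma~\ref{cancel}.
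\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $s_\nu\circ s_\mu=ks_\la=(ks_{(1)})\circ s_\la$. Then $k>0$ and $|\la|>|\mu|\geq2$. Theorem~\ref{key} gives $|\mu|=2$ and $s_\nu=ks_{(1^2)}$, so $\nu=(1^2)$. The converse is \eqref{exc}.
\end{proof}

\section{Factorising plethysms uniquely}

We begin with a pair of products which, as observed in \cite[Section~3]{BP}, have the same lexicographically maximal constituent, as do their conjugates.

\begin{eg}
Consider $s_{(3^3,2,1)}\circ s_{(1^2)}$ and $s_{(2,1)}\circ s_{(4,1^4)}$. The character $\chi^{(4,1^4)}$ takes the value $5$ on $3$-cycles. By Lemmas~\ref{inner} and~\ref{size}, the term $p_1^{21}p_3$ occurs in the second product but not in the first.
\end{eg}

\begin{proof}[Proof of Theorem A]
By symmetry we may assume that $|\mu|\leq|\pi|$.

If $\mu=(1)$, then $s_\nu=s_\rho\circ s_\pi$, and $\pi\neq(1)$ because the two pairs are distinct. By Theorem~B, either $\rho=(1)$, which gives (i), or $\rho=(1^2)$ and $|\pi|=2$, which gives (ii) or (iii).

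If $|\mu|\geq2$, then Theorem~\ref{key} shows that
$$|\mu|=2,\qquad s_\pi=s_{(1^2)}\circ s_\mu,\qquad s_\nu=s_\rho\circ s_{(1^2)}.$$
We apply Theorem~B to the last equation. Either $\rho=(1)$ and $\nu=(1^2)$, which gives (ii) or (iii), or $\rho=(1^2)$ and $\nu=(2,1^2)$, which gives (iv) or (v).
\end{proof}

Finally, longer products give rise to no further relations.

\begin{cor}\label{free}
The monoid generated by the Schur functions under plethysm is free on those $s_\la$ with $\la\notin\{(1),(3,1),(2,1^2)\}$.
\end{cor}

\begin{proof}
These elements generate the monoid by \eqref{exc}. Suppose that two words in them have the same value. If one word is empty then so is the other, by degree. Otherwise, write them as $f\circ s_\mu$ and $g\circ s_\pi$, where $s_\mu$ and $s_\pi$ are the last letters and $f$ and $g$ are positive (possibly $s_{(1)}$). The second alternative of Theorem~\ref{key} is excluded by \eqref{exc}. Hence $\mu=\pi$ and $f=g$, and the result follows by induction on the length of the words.
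\end{proof}

\end{document}
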